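\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algo}{Algorithm}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\negl}{O(\sigma^{-\infty})}

\begin{document}

\title[Bistability of the Ensemble Kalman Filter]{On the long-time limit of the Ensemble Kalman Filter: bistability at infinite ensemble size}
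\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Ensemble Kalman Filter need not forget its initial ensemble and that its large-ensemble limit need not be uniform in time. The signal is an Ornstein--Uhlenbeck process in dimension $d\ge3$, observed through a smooth bounded function. With infinitely many members the filter has two regimes and never leaves either of them. Started from the correct prior, it ignores the data. Started from a narrow ensemble, it finds the signal and tracks it. The ratio of the two errors can be arbitrarily large, and with $M$ members both regimes last for a time at least exponential in $M$. This holds on an open set of models, with and without perturbed observations, for all small stepsizes and in the continuous time limit. For each fixed $M$, in contrast, the filter is ergodic and its continuous time limit holds in law uniformly in time.
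\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour of the Ensemble Kalman Filter (EnKF) over long times when the observations are nonlinear. A $d$-dimensional signal $X$ and its $p$-dimensional observation $Y$ are given by
\begin{equation}\label{model}
\dd X_t=f(X_t)\dd t+\dd W_t,\qquad \dd Y_t=g(X_t)\dd t+\dd V_t,
\end{equation}
with independent standard Brownian motions $W$ and $V$. The EnKF \cite{BLE} estimates $X_t$ by the mean $\bar x_t$ of $M$ interacting members. Lange and Stannat \cite{LS} proved that, on bounded time intervals and as the stepsize $h$ tends to zero, the algorithm converges to the Ensemble Kalman--Bucy Filter
\begin{equation}\label{enkbf}
\dd X_t^{(i)}=f(X_t^{(i)})\dd t+\dd W_t^{(i)}+K_t\big(\dd Y_t+\dd V_t^{(i)}-g(X_t^{(i)})\dd t\big).
\end{equation}
Here $K_t$ is the sample cross-covariance of the $X_t^{(i)}$ and the $g(X_t^{(i)})$. Unbounded coefficients were treated in \cite{La}. The purpose of this limit is to study stability and accuracy in continuous time and to transfer the conclusions to the algorithm. These properties concern $t\to\infty$, so one needs to know whether that limit commutes with $h\to0$ and with $M\to\infty$.

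On bounded time intervals the limit $M\to\infty$ is well understood \cite{LMT,JBHM}. Long-time results are available for linear models \cite{DT,BD,DNR,CSW}, where the large-time behaviour of the mean-field filter is known under detectability \cite{HPS}. They are also available for an extended variant with strongly stable drift \cite{DKT} and for fully observed signals with small observation noise \cite{WRS}. Finite ensembles are ergodic under an energy condition \cite{TMK}. Moreover, the optimal filter forgets its initial condition whenever the signal is ergodic and the observation noise is nondegenerate \cite{vH}. One may therefore hope that, for well-behaved nonlinear models, the mean-field EnKF also forgets its initial condition and is approximated by finite ensembles uniformly in time. To our knowledge both questions have remained open.

We answer both in the negative. Our model describes a particle in a weak harmonic potential, seen as a blurred spot in a noisy image. We prove the following.
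\begin{itemize}
\item The mean-field EnKF has a \emph{blind} regime, which contains the correct prior and has the error of the prior mean. It also has a \emph{locked} regime, in which the error is small. Both last forever. With $M$ members they last for a time at least exponential in $M$ (Theorem \ref{main}).
\item For fixed $M$ the filter is ergodic, and $h\to0$ commutes with $t\to\infty$ in law (Theorem \ref{finite}). Consequently $M\to\infty$ does not commute with $t\to\infty$ (Corollary \ref{cor}).
\item For translation-invariant sensors, the error of the mean-field filter has the same law as the deviation of a member from the ensemble mean. This is exact from the correct prior and holds asymptotically from any other start (Proposition \ref{calib}). A comparison of spread and error therefore cannot reveal the blind regime.
\end{itemize}

It is known from numerical work that the EnKF handles large position errors of localized features poorly \cite{LH,CS}. The point here is that the failure is permanent, is not caused by sampling error, and coexists with an accurate regime of the same algorithm. It also differs from catastrophic filter divergence \cite{KMT}, since the ensemble spread stays bounded.

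Coexistence of phases is classical for McKean--Vlasov equations \cite{Da}. The obstacle in filtering is that the observations are an unbounded noise common to all members, and common noise can restore uniqueness \cite{DTM}. We use the fact that in the EnKF this noise only translates the ensemble. If $f$ is linear and $g(x)\cdot g(y)$ depends only on $x-y$, the shape of the ensemble obeys an autonomous equation that no observation path can influence. Autonomy through symmetry is a familiar idea from invariant observers \cite{BB}. The main work is to construct two disjoint trapping regions for this equation.

Section \ref{setting} specifies the models and Section \ref{algos} the algorithms. The results are stated in Section \ref{results} and proved in Section \ref{proofs}. The trapping regions are constructed in Appendix \ref{appA}. The estimates for finite ensembles and positive stepsizes are in Appendix \ref{appB}.

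\section{Setting}\label{setting}

Let $d\ge3$, $\sigma\ge1$ and $c\ge1$, and put
\[
a=\frac1{2\sigma^2},\qquad \kappa(z)=e^{-|z|^2/2}.
\]
Thus $\sigma^2$ is the stationary variance of $\dd X=-aX\dd t+\dd W$. The parameter $c$ is the strength of the sensor. For $0<\delta\le a$, let $\cM_\delta$ be the set of models \eqref{model} with $f(x)=-ax+b(x)$, where $b:\R^d\to\R^d$ and $g:\R^d\to\R^p$ are smooth, bounded and Lipschitz, $p<\infty$, and
\begin{equation}\label{class}
\sup_x|b(x)|<\delta,\qquad \sup_{|x-y|\le1/\delta}|g(x)\cdot g(y)-c\,\kappa(x-y)|<\delta .
\end{equation}
These conditions are open under uniform perturbations of $b$ and $g$. They imply
\begin{equation}\label{kernel}
|g|^2\le2c,\qquad |g(x)\cdot g(y)-c\,\kappa(x-y)|\le\delta(1+3c|x-y|)\quad\text{for all }x,y.
\end{equation}

The set $\cM_\delta$ is not empty. Take $b=0$ and
\begin{equation}\label{trig}
g(x)=\big(\sqrt{cw_j}\cos(\omega_j\cdot x),\ \sqrt{cw_j}\sin(\omega_j\cdot x)\big)_{j\le p/2}.
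\end{equation}
Then $g(x)\cdot g(y)=c\sum_jw_j\cos(\omega_j\cdot(x-y))$. This converges to $c\kappa(x-y)$, locally uniformly in $x-y$, when the probability measures $\sum_jw_j\delta_{\omega_j}$ converge weakly to $\cN(0,\Id)$. Such a sensor records finitely many Fourier coefficients of the image of a Gaussian spot centred at $x$.

We take $X_0\sim\cN(0,\sigma^2\Id)$. By synchronous coupling, $X_t$ stays within distance $\delta/a\le1$ of a stationary Ornstein--Uhlenbeck process. We write $|\cdot|$ for the Euclidean and Frobenius norms, $m_j(\mu)=\int|\xi|^j\mu(\dd\xi)$, and $W_1,W_2$ for the Wasserstein distances.

\section{Ensemble Kalman Filter algorithms}\label{algos}

\subsection{Discrete time}
Let $t_k=kh$, and let $\Delta$ denote increments over $[t_{k-1},t_k]$. The initial members are i.i.d. They and the Brownian motions $W^{(i)},V^{(i)}$ are mutually independent and independent of $(X,V)$. Let $(\cF_t)$ be the filtration generated by all these variables, and let $\vartheta\in\{1,\frac12\}$.

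\begin{algo}\label{alg}
Forecast step:
\[
X_k^{(i),f}=X^{(i)}_{t_{k-1}}+hf(X^{(i)}_{t_{k-1}})+\Delta W_k^{(i)} .
\]
Update step:
\[
X^{(i)}_{t_k}=X_k^{(i),f}+K_k\Big(\Delta Y_k+(2\vartheta-1)\Delta V_k^{(i)}-h\vartheta g(X_k^{(i),f})-h(1-\vartheta)\bar g_k^f\Big),
\]
where $K_k=C^{xg}_k(\Id+hC^{gg}_k)^{-1}$.
\end{algo}

Here $\bar g^f_k$ is the forecast mean of $g$, and $C^{xg}_k$, $C^{gg}_k$ are forecast sample covariances, normalized by $M-1$. The choice $\vartheta=1$ is the classical filter with perturbed observations. The choice $\vartheta=\frac12$ is the deterministic update of \cite{SO,BR}.

\subsection{Continuous time and infinite ensembles}
By $h=0$ we mean the system
\begin{multline}\label{cont}
\dd X_t^{(i)}=f(X^{(i)}_t)\dd t+\dd W_t^{(i)}\\
+C_t^{xg}\Big(\dd Y_t+(2\vartheta-1)\dd V_t^{(i)}-\big(\vartheta g(X_t^{(i)})+(1-\vartheta)\bar g_t\big)\dd t\Big),
\end{multline}
which is \eqref{enkbf} when $\vartheta=1$. For finite $M$ it is well posed, by local Lipschitz continuity and the Lyapunov function of Section \ref{prooffinite}.

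By $M=\infty$ we mean the mean-field filter, in which sample means and covariances are replaced by their conditional versions given $Y$. It is well posed also for $h=0$. Indeed, the conditional variance obeys the deterministic bound $\dot m_2\le d-2am_2+4\delta\sqrt{m_2}$. Cutting off the gain at larger variances preserves this bound and makes the coefficients Lipschitz with respect to $W_2$, so Picard iteration applies.

In all cases $\mu_t$ denotes the empirical (for $M=\infty$, conditional) law of the \emph{anomalies} $X_t^{(i)}-\bar x_t$, and
\[
\eta_t=X_t-\bar x_t
\]
is the error of the filter. If $h>0$, times are understood to lie on the grid.

\section{The long-time limit}\label{results}

Fix $d\ge3$ and $0<\gamma<(d-2)/4$. We consider sensor strengths in the window
\begin{equation}\label{window}
(\log\sigma)^{11}\le c\le\sigma^{d-2-4\gamma}.
\end{equation}
The \emph{wide start} draws the initial members from the correct prior $\cN(0,\sigma^2\Id)$. The \emph{narrow start} draws them from $\cN(0,c^{-1/2}\Id)$. Neither uses any knowledge of $X_0$.

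\begin{theorem}\label{main}
There is $\sigma_0=\sigma_0(d,\gamma)$ such that, for $\sigma\ge\sigma_0$ and $c$ as in \eqref{window}, there is $\delta>0$ with the following property. For every model in $\cM_\delta$ there are $h_0,M_0,\nu,t_0>0$ such that, for all $0\le h\le h_0$, $M_0\le M\le\infty$ and $\vartheta\in\{1,\frac12\}$, each of the two starts admits a stopping time $\tau$ with
\begin{equation}\label{tau}
\PP(\tau\le t)\le(2+t)e^{-\nu M}\qquad(t\ge0)
\end{equation}
for which the following holds.
\begin{enumerate}
\item[(a)] From the wide start, $\E[|\bar x_t|^2;\,t<\tau]\le\sigma^{2-\gamma/2}$ for all $t\ge0$.
\item[(b)] From the narrow start, $\E[|X_t-\bar x_t|^2;\,t<\tau]\le5c^{-2/5}$ for all $t\ge t_0$.
\end{enumerate}
In particular, $\tau=\infty$ almost surely if $M=\infty$.
\end{theorem}

In (a) the estimate stays within $o(\sigma)$ of the origin, while the signal is of size $\sigma$. For a fixed finite ensemble the dependence on the start does eventually disappear.

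\begin{theorem}\label{finite}
Let $f(x)=-ax+b(x)$ with $a>0$, let $b$ and $g$ be smooth, bounded and Lipschitz, and let $2\le M<\infty$. Put $Z^h_t=(X_t,X_t^{(1)},\dots,X_t^{(M)})$. For $h=0$ and for all $h$ below a threshold depending only on $a$, the law of $Z_t^h$ converges in total variation, as $t\to\infty$, to a limit that does not depend on the initial law. Moreover, for every initial law with finite second moments and every bounded Lipschitz function $\psi$,
\[
\lim_{h\to0}\ \sup_{k\ge0}\big|\E\psi(Z^h_{kh})-\E\psi(Z^0_{kh})\big|=0 .
\]
\end{theorem}

\begin{corollary}\label{cor}
In the situation of Theorem \ref{main}, with $\sigma_0$ and $M_0$ large enough and $h_0$ small enough, the following holds for $0\le h\le h_0$.
\begin{enumerate}
\item[(i)] For $M=\infty$, the root mean square error from the wide start is at least $\sqrt d\,\sigma-1-\sigma^{1-\gamma/4}$ at all times. From the narrow start it is at most $\sqrt5\,c^{-1/5}$ for $t\ge t_0$. The optimal filter satisfies the latter bound.
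\item[(ii)] Let $e^M(t)=\E[1\wedge|\eta_t|]$. For every finite $M\ge2$, at least one of the two starts satisfies
\[
\liminf_{t\to\infty}|e^M(t)-e^\infty(t)|\ge\tfrac25 .
\]
\item[(iii)] For $M_0\le M<\infty$ and $t_0\le t\le e^{\nu M/2}$, the laws of $Z_t^h$ from the two starts have total variation distance at least $\frac45$.
\end{enumerate}
\end{corollary}

The last result shows that the blind filter reports its uncertainty correctly.

\begin{proposition}\label{calib}
Let $b=0$, let $g$ be of the form \eqref{trig}, and take $\vartheta=1$, $h=0$, $M=\infty$. Then $\mu_t$ is deterministic. From the wide start, $\eta_t$ has law $\mu_t$ for all $t$. From any initial law with finite second moments,
\[
\int(1+|y|^2)\,|{\rm Law}(\eta_t)-\mu_t|(\dd y)\longrightarrow0
\]
exponentially fast.
\end{proposition}

\begin{remark}
The following heuristic explains the window and is not used in the proofs. If the anomalies were Gaussian with covariance $s\,\Id$, their variance would obey
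\[
\dot s=1-s/\sigma^2-c\,s^2(1+2s)^{-d/2-1}.
\]
For $1\ll c\ll\sigma^{d-2}$ this equation has stable equilibria near $c^{-1/2}$ and near $\sigma^2$. The actual ensemble is not Gaussian. Members escape from the narrow ensemble, and they have to return at least as fast. This is the reason for the lower bound in \eqref{window}.
\end{remark}

\section{Proofs of the results}\label{proofs}

\subsection{Preliminaries}
For a centred probability measure $\mu$ define
\begin{gather*}
F_\mu(y)=c\int\xi\,\kappa(y-\xi)\,\mu(\dd\xi),\qquad \bar F_\mu=\int F_\mu\,\dd\mu,\\
\Gamma_\mu=\int\xi\,F_\mu(\xi)^T\mu(\dd\xi)=c\iint\xi\,\xi'^{\,T}\kappa(\xi-\xi')\,\mu(\dd\xi)\mu(\dd\xi').
\end{gather*}
The matrix $\Gamma_\mu$ is symmetric and positive semidefinite, because $\kappa$ is a positive definite function. Put
\[
\cL^\vartheta_\mu\varphi(y)=-\big(ay+\vartheta(F_\mu(y)-\bar F_\mu)\big)\cdot\nabla\varphi(y)+\tfrac12\big(\Id+(2\vartheta-1)\Gamma_\mu\big):\nabla^2\varphi(y).
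\]
Let $\cK$ be the set of centred probability measures with $m_2\le3d\sigma^2$. It is compact for $W_1$. On $\cK$ the maps $\mu\mapsto\bar F_\mu$ and $\mu\mapsto\Gamma_\mu$ are continuous, and so is $\mu\mapsto F_\mu$ for locally uniform convergence.

A \emph{solution of the anomaly equation} is a continuous path in $\cK$ with
\begin{equation}\label{flow}
\mu_t(\varphi)=\mu_0(\varphi)+\int_0^t\mu_s(\cL^\vartheta_{\mu_s}\varphi)\,\dd s\qquad(\varphi\in C_c^\infty).
\end{equation}
By uniqueness for linear Fokker--Planck equations with Lipschitz coefficients, $\mu_t$ is then the law at time $t$ of the solution of
\begin{equation}\label{sde}
\dd\xi_t=-\big(a\xi_t+\vartheta(F_{\mu_t}(\xi_t)-\bar F_{\mu_t})\big)\dd t+\big(\Id+(2\vartheta-1)\Gamma_{\mu_t}\big)^{1/2}\dd B_t .
\end{equation}

A \emph{trap} consists of a continuous function $\Theta:\cK\to[0,\infty)$ and numbers $T\ge1$, $\Theta^*>1$ such that every solution on $[0,T]$ with $\Theta(\mu_0)\le1$ satisfies
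\[
\max_{t\le T}\Theta(\mu_t)<\Theta^*,\qquad \Theta(\mu_T)<1 .
\]
From now on $v=c^{-1/2}$ and $r=c^{-1/5}$. The letter $N$ denotes exponents that depend only on $d$. The next two lemmas hold for large $\sigma$ and for $c$ as in \eqref{window}. They are proved in Appendix \ref{appA}.

\begin{lemma}\label{wide}
There is a trap with $\Theta(\cN(0,\sigma^2\Id))<1$ such that $\Theta(\mu)\le\Theta^*$ implies
\[
\sup_y|F_\mu(y)|\le\sigma^{-1-\gamma},\qquad \tr\Gamma_\mu\le\sqrt{3d}\,\sigma^{-\gamma}.
\]
\end{lemma}

\begin{lemma}\label{narrow}
There are a trap with $\Theta(\cN(0,v\Id))<1$, a smooth function $U\ge0$ with bounded derivatives of orders one to three, a number $\lambda\in[\sigma^{-N},1]$ and a constant $C_d\ge1$ such that
\begin{gather}
\cL^1_\mu U\le C_d-\lambda U\qquad\text{whenever }\Theta(\mu)\le\Theta^*,\label{lyap}\\
U(y)\ge\sigma^{-N}\exp(c^{1/10}/24)\,|y|\qquad\text{for }|y|\ge2r.\label{Ubig}
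\end{gather}
\end{lemma}

The following two lemmas connect \eqref{flow} with the algorithm. They are proved in Appendix \ref{appB}.

\begin{lemma}\label{persist}
Fix $\sigma$, $c$ and a trap. Draw the initial members from a centred Gaussian law with $m_2\le d\sigma^2$ and $\Theta<1$. There are $\delta,h_0,M_0,\nu>0$ such that, for all models in $\cM_\delta$, $h\le h_0$ and $M_0\le M\le\infty$, the stopping time
\[
\tau=\inf\{t:\ \mu_t\notin\cK\ \text{ or }\ \Theta(\mu_t)\ge\Theta^*\}
\]
satisfies \eqref{tau}.
\end{lemma}

\begin{lemma}\label{error}
Put $R_t=1+|X_t|+|\eta_t|$ and $\epsilon=C_0\delta+C_1(\sqrt h+1/M)$. Here $C_0$ depends only on $d,\sigma,c$, while $C_1$ may also depend on the model. Let $h>0$ and $\mu=\mu_t\in\cK$. Conditionally on $\cF_t$, the increments of $\bar x$ and $\eta$ over the next step have the following means and second moments, up to errors bounded by $h\epsilon R_t$ and $h\epsilon R_t^2$ respectively:
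\[
\begin{array}{lll}
\bar x:& h\big(-a\bar x_t+F_\mu(\eta_t)-\bar F_\mu\big),& h\,\Gamma_\mu,\\[3pt]
\eta:& h\big(-a\eta_t-F_\mu(\eta_t)+\bar F_\mu\big),& h\,(\Id+\Gamma_\mu).
\end{array}
\]
Their conditional $L^4$ norms are at most $C_1(\sqrt h+hR_t)$. For $h=0$ the same expressions and error bounds, with the factor $h$ removed, describe the drifts and the diffusion matrices.
\end{lemma}

\subsection{Proof of Theorem \ref{main}}
Apply Lemma \ref{persist} to the traps of Lemmas \ref{wide} and \ref{narrow}. This gives \eqref{tau}. We can make $\epsilon$ as small as we like, depending on $\sigma$ and $c$, by choosing first $\delta$ and then $h_0$ and $M_0$.

We use one observation repeatedly. Let $\phi_t\ge0$ be adapted, and suppose that on $\{t<\tau\}$ its drift is at most $-\ell\phi_t+\rho_t$, where $\ell>0$ and $\rho_t\ge0$. For $h>0$, drift means the conditional expected increment divided by $h$, and we assume $\ell h<1$. Then
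\begin{equation}\label{killed}
\E[\phi_t;\,t<\tau]\le e^{-\ell t}\,\E\phi_0+\ell^{-1}\sup_s\E[\rho_s;\,s<\tau].
\end{equation}
For $h>0$ this follows by induction, since $\{t+h<\tau\}\subset\{t<\tau\}$. For $h=0$ it follows from It\^o's formula for $e^{\ell t}\phi_t$, stopped at $\tau$.

\smallskip\noindent
(a) By Lemmas \ref{error} and \ref{wide}, the drift of $|\bar x_t|^2$ before $\tau$ is at most
\[
-2a|\bar x_t|^2+4\sigma^{-1-\gamma}|\bar x_t|+\sqrt{3d}\,\sigma^{-\gamma}+C\epsilon\,(1+|X_t|^2+|\bar x_t|^2).
\]
For small $\epsilon$ this is bounded by $-a|\bar x_t|^2+\rho_t$ with $\E\rho_t\le C(d)\sigma^{-\gamma}$. Since $\E|\bar x_0|^2=d\sigma^2/M$, inequality \eqref{killed} gives
\[
\E[|\bar x_t|^2;\,t<\tau]\le C(d)\,\sigma^{2-\gamma}
\]
for $M_0$ large. This proves (a) for large $\sigma$.

\smallskip\noindent
(b) On $\cK$ both $|F_\mu|$ and $|\Gamma_\mu|$ are at most $\sigma^N$. By Lemma \ref{error}, the drift of $|\eta_t|^4$ before $\tau$ is therefore at most $-a|\eta_t|^4+\sigma^N+|X_t|^4$ for small $\epsilon$. Hence, with a larger $N$,
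\begin{equation}\label{fourth}
\sup_t\E[R_t^4;\,t<\tau]\le\sigma^N .
\end{equation}
By Lemma \ref{error} and Taylor's formula, the drift of $U(\eta_t)$ is $\cL^1_{\mu_t}U(\eta_t)+O(\epsilon R_t^3)$. For small $\epsilon$, \eqref{lyap}, \eqref{killed} and \eqref{fourth} give
\[
\E[U(\eta_t);\,t<\tau]\le e^{-\lambda t}\,\E U(\eta_0)+2C_d/\lambda\le3C_d/\lambda\qquad(t\ge t_0)
\]
for a suitable $t_0$. Since $c^{1/10}\ge(\log\sigma)^{11/10}$, it follows from \eqref{Ubig} that $\PP(|\eta_t|>2r,\,t<\tau)$ is smaller than any power of $1/\sigma$. By the Cauchy--Schwarz inequality and \eqref{fourth},
\[
\E[|\eta_t|^2;\,t<\tau]\le4r^2+\sigma^{N/2}\,\PP(|\eta_t|>2r,\,t<\tau)^{1/2}\le5r^2
\]
for large $\sigma$. \qed

\subsection{Proof of Theorem \ref{finite}}\label{prooffinite}
We use the criterion of Harris in the form given in \cite{HM}. Suppose that a Markov kernel $P$ satisfies $P\Lambda\le\rho\Lambda+C$ with $\rho<1$, and that it is uniformly minorized on a sufficiently large sublevel set of $\Lambda$. Then $P$ is a strict contraction on probability measures in a total variation norm with weight comparable to $1+\Lambda$. The norm and the contraction constant depend only on these data.

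Let $S$ be the trace of the sample covariance of the ensemble. For small $h$, the forecast step increases it in expectation to at most $(1-ah)S+Ch$. In the update step its expected change is
\[
-h\tr\big(K(\Id+hC^{gg})K^T\big)\qquad\text{or}\qquad-h\tr\big(K(\Id+\tfrac34hC^{gg})K^T\big),
\]
for $\vartheta=1$ and $\vartheta=\frac12$ respectively. Both are nonpositive.

Since $g$ is bounded, $|K|^2\le CS$. Over a full step, $|\bar x|^2$ thus increases in expectation to at most $(1-ah)|\bar x|^2+Ch(1+S)$. For a large constant $A$, the function $\Lambda=|X|^2+|\bar x|^2+AS$ therefore satisfies
\begin{equation}\label{foster}
\E[\Lambda(Z^h_{t+h})\mid\cF_t]\le(1-ah/2)\Lambda(Z^h_t)+Ch ,
\end{equation}
with $C$ independent of $h$. The corresponding inequality for the generator holds when $h=0$. The sublevel sets of $\Lambda$ are compact.

For $h=0$, the process $Z^0$ is a diffusion with smooth coefficients and with diffusion matrix at least $\Id$. Its transition kernel at time one is therefore minorized on compact sets, and the criterion applies.

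For $h>0$, consider the chain $(X_{t_k},(X^{(i),f}_{k+1})_i)$. It satisfies an inequality of the form \eqref{foster}, by the same estimates in the opposite order. Start it in a compact set. The next value of the signal has a density bounded below on compact sets. Conditionally on the signal path, the updated ensemble lies in a fixed bounded set with probability at least $\frac12$. The following forecast adds nondegenerate Gaussian noise. This gives the minorization. The law of $Z^h_{t_{k+1}}$ is the image of the law of this chain under a fixed kernel, so it converges as well.

For the last assertion, note that the one-step means and covariances of $Z^h$, divided by $h$, converge locally uniformly to the coefficients of $Z^0$. The one-step fourth moments are locally $O(h^2)$, and the martingale problem for $Z^0$ is well posed. Hence $Z^h\to Z^0$ in law on bounded time intervals, locally uniformly in the starting point \cite[Section 11.2]{SV}. By \eqref{foster}, the laws of $Z_t^h$ are tight uniformly in $h$ and $t$.

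Given $\varepsilon>0$, choose a compact set that carries mass $1-\varepsilon$ of each of these laws. Then choose $T$ such that, for starting points in this set, $\E\psi(Z^0_s)$ is within $\varepsilon$ of its stationary value for all $s\ge T$. For $kh>T+1$, apply the Markov property at the last grid time before $kh-T$. For small $h$ it shows that both expectations in the theorem are within $C\varepsilon$ of the stationary value. Times $kh\le T+1$ are covered by convergence on bounded intervals. \qed

\subsection{Proofs of Corollary \ref{cor} and Proposition \ref{calib}}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorem \ref{main} and $(\E|X_t|^2)^{1/2}\ge\sqrt d\,\sigma-1$. The optimal filter does at least as well as the narrow start, because for $M=\infty$ the estimate $\bar x_t$ is a function of the observations.

By Theorem \ref{main} and Chebyshev's inequality, for large $\sigma$ we have $e^M(t)\ge0.9$ from the wide start and $e^M(t)\le0.1$ from the narrow start. This holds for all $t\ge t_0$ if $M=\infty$, and for $t_0\le t\le e^{\nu M/2}$ if $M_0\le M<\infty$. Part (iii) follows.

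For finite $M$, Theorem \ref{finite} shows that $e^M(t)$ has the same limit for both starts. This limit is at most $\frac12$ or at least $\frac12$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{calib}]
Write $g(x)\cdot g(y)=k(x-y)$, and define $F_\mu$ and $\Gamma_\mu$ with $k$ in place of $c\kappa$. Then, exactly,
\[
C_t^{xg}\,g(\bar x_t+y)=F_{\mu_t}(y),\qquad C_t^{xg}(C_t^{xg})^T=\Gamma_{\mu_t}.
\]
Subtracting the mean in \eqref{cont} removes $\dd Y$, so $\mu_t$ solves \eqref{flow} almost surely. Its second moment is bounded, because $\dot m_2=d-2am_2-\tr\Gamma$. On sets of bounded second moment the coefficients of \eqref{sde} are Lipschitz in $y$ and in $W_2$. Synchronous coupling therefore gives uniqueness, so $\mu_t$ is deterministic.

The error satisfies
\[
\dd\eta_t=-\big(a\eta_t+F_{\mu_t}(\eta_t)-\bar F_{\mu_t}\big)\dd t+\dd W_t-C_t^{xg}\dd V_t .
\]
It is thus a diffusion with generator $\cL^1_{\mu_t}$, and its law solves the same linear Fokker--Planck equation as $\mu_t$. From the wide start the two initial laws coincide.

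In general, the drift is $-ay$ plus a bounded function, and the diffusion matrix is constant in space and lies between $\Id$ and $C\,\Id$. The kernels over the intervals $[n,n+1]$ therefore satisfy the criterion of Harris with $\Lambda=|y|^2$, uniformly in $n$. This gives the last claim.
\end{proof}

\section{Conclusion and Outlook}

For a fixed ensemble size, the continuous time limit describes the statistics of the EnKF uniformly in time. The mean-field limit does not. Ergodicity of the signal, nondegenerate noise, smooth bounded observations and stability of the optimal filter do not suffice to make the mean-field EnKF stable. Any general long-time theory for nonlinear models must therefore restrict either the nonlinearity or the initial ensemble.

Our drift has a linear part, so it is Lipschitz as in \cite{La}, and not bounded as in \cite{LS}. We have not treated dimensions one and two. Nor have we treated the fully deterministic formulation of \cite{WRS}, in which the model noise is also replaced by a drift. Finally, Corollary \ref{cor} does not say which regime a large finite ensemble eventually prefers. Deciding this requires a comparison of the exponential rates of the two transitions.

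\appendix

\section{Control of the anomaly equation}\label{appA}

In this appendix $C$ depends only on $d$ and $\gamma$. The symbol $o(1)$ refers to $\sigma\to\infty$, and $\negl$ denotes a quantity bounded by $C_n\sigma^{-n}$ for every $n$. All these bounds are uniform in $c$ satisfying \eqref{window} and in the measures under consideration.

\subsection{The blind regime}

\begin{proof}[Proof of Lemma \ref{wide}]
Put $w(\xi)=\sigma+|\xi|$ and
\[
H(\mu)=\sup_y\int w(\xi)\,\kappa(y-\xi)\,\mu(\dd\xi),\qquad \Theta=c\,\sigma^{1+2\gamma}H .
\]
Take $\Theta^*=\sigma^\gamma$ and $T=\sigma^2$. The function $H$ is continuous on $\cK$. Indeed, after a cutoff at $|\xi|=L$ the integrands are Lipschitz uniformly in $y$, and the remainder is $O(1/L)$ uniformly on $\cK$.

If $\Theta(\mu)\le\Theta^*$, then $|F_\mu|\le cH(\mu)\le\sigma^{-1-\gamma}$. Hence $\tr\Gamma_\mu\le m_1(\mu)\,\sigma^{-1-\gamma}\le\sqrt{3d}\,\sigma^{-\gamma}$. For the prior we have $H\le C\sigma^{1-d}$, so $\Theta\le C\sigma^{-2\gamma}<1$ by \eqref{window}.

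Let $\mu$ be a solution with $\Theta(\mu_0)\le1$. Let $t\le T$ be such that $\Theta(\mu_s)\le\Theta^*$ for $s\le t$. Consider \eqref{sde} started at a point $x$. Without the term $\vartheta(F-\bar F)$, its solution at time $t$ is Gaussian, with mean $e^{-at}x$ and covariance between $e^{-1}t\,\Id$ and $2t\,\Id$. The omitted drift is bounded by $2\sigma^{-1-\gamma}$, so the time integral of its square is at most $4$. Every moment of the Girsanov density is therefore bounded by a constant.

H\"older's inequality with $\varepsilon=\gamma/(2d)$ now gives
\[
\E_x\,e^{-|y-\xi_t|^2/4}\le C(1+t)^{-d(1-\varepsilon)/2}\exp\Big(-\frac{|y-e^{-at}x|^2}{8(1+t)}\Big).
\]
We have $w(\xi)\kappa(y-\xi)\le Cw(y)e^{-|y-\xi|^2/4}$ and $w(y)\le w(x)+|y-e^{-at}x|$. Since also $\sqrt{1+t}\le2w(x)$, we obtain
\begin{equation}\label{Hbound}
H(\mu_t)\le C(1+t)^{-d(1-\varepsilon)/2}\sup_y\int w(x)\exp\Big(-\frac{|y-e^{-at}x|^2}{16(1+t)}\Big)\mu_0(\dd x).
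\end{equation}
Each unit cube has mass at most $CH(\mu_0)$ under $w\,\mu_0$. Summing over cubes, and using $e^{-at}\ge e^{-1/2}$, bounds the integral by $C(1+t)^{d/2}H(\mu_0)$. Thus
\[
\Theta(\mu_t)\le C\sigma^{d\varepsilon}=C\sigma^{\gamma/2}<\Theta^* .
\]
By continuity, $\Theta(\mu_t)<\Theta^*$ on all of $[0,T]$.

At $t=T$ we instead bound the integral in \eqref{Hbound} by $\mu_0(w)\le C\sigma$. This gives $H(\mu_T)\le C\sigma^{1-d+\gamma/2}$, and so $\Theta(\mu_T)\le C\sigma^{-3\gamma/2}<1$.
\end{proof}

\subsection{The locked regime}

\begin{proof}[Proof of Lemma \ref{narrow}]
Recall that $v=c^{-1/2}$ and $r=c^{-1/5}$. We will use
\[
cv=1/v,\qquad v=o(r^2),\qquad cr^4=o(1/v),\qquad cr^6=o(1).
\]
We call $B=\{|y|\le2r\}$ the core.

\smallskip\noindent
\emph{Step 1: the function $U$.}
Put $\beta=1/(24v)$ and $s_1=8d/a$. Choose a smooth function $q$ on $[0,\infty)$ with
\[
\begin{array}{ll}
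q=\beta&\text{on }[0,r^2],\\
-2d/s\le q(s)\le\beta&\text{on }[r^2,4r^2],\\
q(s)=-2d/s&\text{on }[4r^2,s_1],\\
-2d/s\le q(s)\le-1/(2s)&\text{on }[s_1,2s_1],\\
q(s)=-1/(2s)&\text{on }[2s_1,\infty).
\end{array}
\]
Define $u$ by $u''=qu'$, $u(0)=0$, $u'(0)=1$, and let $U(y)=u(|y|^2)$. For large $|y|$, $U$ is an affine function of $|y|$. Its derivatives of orders one to three are therefore bounded.

Let $D=(2s_1/r^2)^{2d}$, which is at most $\sigma^N$. The lower bounds on $q$ give
\[
u'(t)\le D\,(s/t)^{1/2}u'(s)\qquad(0<t\le s).
\]
Integrating over $t$ yields $u(s)\le2Ds\,u'(s)$. With $\lambda=a/(4D)$ this implies
\begin{equation}\label{uupper}
\lambda u(s)\le(1+as/2)\,u'(s).
\end{equation}
The same inequality gives $u'(s)\ge D^{-1}e^{\beta r^2}r\,s^{-1/2}$ for $s\ge r^2$. Hence $U(y)\ge D^{-1}e^{\beta r^2}r|y|$ for $|y|\ge2r$. Since $\beta r^2=c^{1/10}/24$, this is \eqref{Ubig}.

\smallskip\noindent
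\emph{Step 2: the trap.}
Fix an even function $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Put $P_\mu=\int\xi\xi^T\chi(\xi)\,\mu(\dd\xi)$, and let $\check\mu$ be the image of $\mu$ under $\xi\mapsto-\xi$. With $C_d=(3d+2)e^{(3d+2)/6}$, define
\[
\Theta(\mu)=\max\Big\{\frac{\lambda}{2C_d}\,\mu(U),\ \ 8\,\Big|\frac{P_\mu}{v}-\Id\Big|,\ \ \frac ca\,W_1(\mu,\check\mu)\Big\}.
\]
Take $\Theta^*=2$ and $T=1$. The function $\Theta$ is continuous on $\cK$. For $\mu=\cN(0,v\Id)$ all three entries are $o(1)$; for the first one, use $U(y)\le|y|^2e^{\beta|y|^2}$.

In Steps 3 and 4 we assume $\Theta(\mu)\le2$. Then $\frac34v\,\Id\le P_\mu\le\frac54v\,\Id$, and \eqref{Ubig} gives
\begin{equation}\label{tail}
\int_{B^c}(1+|\xi|)\,\mu(\dd\xi)=\negl .
\end{equation}
Since $\mu$ is centred, also $\int_B\xi\,\dd\mu=\negl$. Moreover $\int_B\xi\xi^T\dd\mu=P_\mu+\negl$.

\smallskip\noindent
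\emph{Step 3: the coefficients.}
Write $\kappa(z)=1-|z|^2/2+\kappa_4(z)$, where $|\kappa_4(z)|\le C|z|^4$ and $|\nabla\kappa_4(z)|\le C|z|^3$. For $y\in B$, \eqref{tail} yields
\begin{equation}\label{Fexp}
F_\mu(y)=cP_\mu y+z_\mu+c\int_B\xi\,\kappa_4(y-\xi)\,\mu(\dd\xi)+\negl ,
\end{equation}
where $z_\mu=-\frac c2\int_B\xi|\xi|^2\dd\mu$ does not depend on $y$. It follows that
\begin{equation}\label{Gexp}
\Gamma_\mu=cP_\mu^2+O(cr^6)+\negl=cP_\mu^2+o(1).
\end{equation}
In particular, the diffusion matrix $\Sigma=\Id+(2\vartheta-1)\Gamma_\mu$ lies between $\Id$ and $3\,\Id$.

The vectors $F_\mu(0)$ and $\bar F_\mu$ change sign when $\mu$ is replaced by $\check\mu$. The function $\xi\kappa(\xi)$ is Lipschitz. The function $\xi\kappa(\xi-\xi')$ is Lipschitz on $B\times\R^d$ and bounded by $|\xi|$. Using an optimal coupling of $\mu$ and $\check\mu$ together with \eqref{tail}, we get
\begin{equation}\label{wind}
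|F_\mu(0)|+|\bar F_\mu|\le Cc\,W_1(\mu,\check\mu)+\negl\le Ca .
\end{equation}

Next, $\kappa(y-\xi)=\kappa(y)\kappa(\xi)e^{y\cdot\xi}$ gives the exact identity
\[
y\cdot F_\mu(y)=\kappa(y)\,y\cdot F_\mu(0)+c\,\kappa(y)\int(y\cdot\xi)\big(e^{y\cdot\xi}-1\big)\kappa(\xi)\,\mu(\dd\xi).
\]
The integrand is nonnegative for every $y$. For $y\in B$, restricting the integral to $B$ shows that the last term is at least
\[
(1-o(1))\,c\int_B(y\cdot\xi)^2\dd\mu\ \ge\ \frac{|y|^2}{2v}.
\]
Let $A(y)=-ay-\vartheta(F_\mu(y)-\bar F_\mu)$ be the drift. By \eqref{wind} and Young's inequality, for both values of $\vartheta$,
\begin{equation}\label{radial}
2y\cdot A(y)\le1-a|y|^2-\frac{|y|^2}{2v}\,\mathbf 1_B(y)\qquad(y\in\R^d).
\end{equation}

\smallskip\noindent
\emph{Step 4: the Lyapunov inequality.}
With $s=|y|^2$ we have $\cL_\mu^\vartheta U(y)=u'(s)J(y)$, where
\[
J(y)=2q(s)\,y^T\Sigma y+\tr\Sigma+2y\cdot A(y).
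\]
By \eqref{radial} and $\Id\le\Sigma\le3\,\Id$,
\[
J\le\begin{cases}
3d+1-as-s/(4v),& s\le4r^2,\\
1-d-as,& 4r^2\le s\le s_1,\\
3d+1-as,& s\ge s_1 .
\end{cases}
\]
Thus $J\le-(1+as/2)$ whenever $s\ge4(3d+2)v$. For smaller $s$ we have $u'(s)\le e^{(3d+2)/6}$ and $J+1+as/2\le3d+2$. Together with \eqref{uupper}, this gives
\begin{equation}\label{lyap2}
\cL^\vartheta_\mu U\le C_d-(1+as/2)\,u'(s)\le C_d-\lambda U
\end{equation}
for both values of $\vartheta$. This contains \eqref{lyap}.

\smallskip\noindent
\emph{Step 5: invariance.}
Let $\mu_t$ be a solution with $\Theta(\mu_0)\le1$. Consider it up to the first time at which $\Theta$ reaches $2$. We show that each of the three entries of $\Theta(\mu_t)$ is smaller than $1$ for $t>0$. By continuity, this proves the trapping property.

\emph{First entry.} By \eqref{lyap2} it satisfies $\dot x\le\lambda(\frac12-x)$.

\emph{Second entry.} Apply \eqref{flow} to the entries of $\xi\xi^T\chi(\xi)$. By \eqref{tail}, the definition of $\Gamma$ and \eqref{Gexp},
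\[
\dot P=\Id-2aP+(2\vartheta-1)\Gamma-2\vartheta\Gamma+\negl=\Id-cP^2+o(1).
\]
So $E=P/v-\Id$ satisfies $v\dot E=-2E-E^2+o(1)$. Since $|E|\le\frac14$,
\[
v\,\frac{\dd}{\dd t}|E|^2\le-\tfrac72|E|^2+o(1).
\]
The square $x=64|E|^2$ of the second entry therefore satisfies $v\dot x\le\frac12-x$.

\emph{Third entry.} We have $F_{\check\mu}(y)=-F_\mu(-y)$, $\Gamma_{\check\mu}=\Gamma_\mu$ and $P_{\check\mu}=P_\mu$. Let $\xi_t$ solve \eqref{sde}. Let $\zeta_t$ solve \eqref{sde} with $\check\mu_t$ in place of $\mu_t$ and with the same Brownian motion. Take $(\xi_0,\zeta_0)$ to be an optimal coupling of $\mu_0$ and $\check\mu_0$. Then $\zeta_t$ has law $\check\mu_t$.

The noise cancels in $\Delta_t=\xi_t-\zeta_t$, and $\E\Delta_t=0$. Dropping the time index, define $G$ by
\[
F_\mu(\xi)-F_{\check\mu}(\zeta)=cP_\mu\Delta+(z_\mu-z_{\check\mu})+G .
\]
The constant term disappears on centring, so
\[
\dot\Delta=-(a+\vartheta cP_\mu)\Delta-\vartheta(G-\E G).
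\]
Suppose that $\xi,\zeta\in B$. Use \eqref{Fexp}, and write both integrals in it through an independent copy of $(\xi,\zeta)$. The function $(y,\xi')\mapsto\xi'\kappa_4(y-\xi')$ has Lipschitz constant at most $Cr^4$ on $B\times B$. Hence
\[
|G|\le Ccr^4\big(|\Delta|+\E|\Delta|\big)+\negl .
\]
On the complementary event, $|G|\le\sigma^N(1+|\xi|+|\zeta|)$. By \eqref{tail}, this event contributes $\negl$ to $\E|G|$.

Since $\vartheta cP_\mu\ge\frac{3}{8v}\Id$ and $cr^4=o(1/v)$, we conclude that
\[
\frac{\dd}{\dd t}\E|\Delta_t|\le-\frac1{4v}\E|\Delta_t|+\negl .
\]
Thus $x=(c/a)\,\E|\Delta_t|$ satisfies $4v\dot x\le\frac12-x$ and $x(0)\le1$. It dominates the third entry, which completes the proof.
\end{proof}

\section{Control of the discrete-time processes}\label{appB}

In this appendix $d$, $\sigma$ and $c$ are fixed, and constants may depend on them. We write $\epsilon_0=\delta+\sqrt h+1/M$.

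\subsection{The gain}
Consider an ensemble with mean $\bar x$, anomaly law $\mu$ and gain $K$. Put $K^0=\int\xi\,g(\bar x+\xi)^T\mu(\dd\xi)$. By \eqref{kernel},
\[
|K^0|^2\le2c\,m_2(\mu),\qquad |C^{gg}|\le4c,\qquad |K-K^0|\le C(h+1/M)\sqrt{m_2(\mu)} .
\]
Moreover,
\[
K^0g(\bar x+y)=\int\xi\,\big(g(\bar x+\xi)\cdot g(\bar x+y)\big)\,\mu(\dd\xi),
\]
and $K^0(K^0)^T$ is the analogous double integral. The second bound in \eqref{kernel} therefore yields
\begin{equation}\label{gain}
\begin{aligned}
\big|K\big(g(\bar x+y)-\bar g\big)-\big(F_\mu(y)-\bar F_\mu\big)\big|&\le C\epsilon_0\,(1+m_2(\mu))^2(1+|y|),\\
\big|KK^T-\Gamma_\mu\big|&\le C\epsilon_0\,(1+m_2(\mu))^2 .
\end{aligned}
\end{equation}
These bounds are uniform in $\bar x$ and over the models in $\cM_\delta$. The observations do not enter the anomaly dynamics except through $\bar x$. For this reason the next proof uses no property of the data.

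\subsection{The anomalies}

\begin{proof}[Proof of Lemma \ref{persist}]
We first take $h>0$ and $M<\infty$.

\smallskip\noindent
\emph{Step 1: half-steps.}
Each forecast and each update acts on the anomalies as
\[
\xi_i\longmapsto\xi_i+h\beta_i+\sqrt h\,S\,(Z_i-\bar Z),
\]
where the $Z_i$ are standard Gaussian vectors, independent of each other and of the past. In the forecast, $\beta_i=-a\xi_i+O(\delta)$ and $S=\Id$. In the update, $\beta_i=-\vartheta K(g(\bar x+\xi_i)-\bar g)$ and $S=(2\vartheta-1)K$.

Split $\cL^\vartheta_\mu=\cL^f+\cL^u_\mu$, where $\cL^f\varphi=-ay\cdot\nabla\varphi+\frac12\tr\nabla^2\varphi$. Let $\mu\in\cK$ and $\mu'$ be the anomaly laws before and after a half-step, and let $\E'$ denote expectation over the $Z_i$. For $\varphi\in C_c^\infty$, Taylor's formula and \eqref{gain} give
\begin{equation}\label{half}
\E'\mu'(\varphi)=\mu(\varphi)+h\,\mu(\cL^\bullet\varphi)+O(h\epsilon_0),
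\end{equation}
where $\cL^\bullet$ is $\cL^f$ or $\cL^u_\mu$ according to the type of half-step. Expanding the square gives, for the forecast and the update respectively,
\begin{equation}\label{halfm}
\begin{aligned}
\E'm_2(\mu')&=m_2(\mu)+h\big(d-2am_2(\mu)\big)+O(h\epsilon_0),\\
\E'm_2(\mu')&=m_2(\mu)-h|K^0|^2+O(h\epsilon_0).
\end{aligned}
\end{equation}

\smallskip\noindent
\emph{Step 2: concentration.}
Put $\Psi(\mu)=(\sigma^2+m_2(\mu))^{1/2}$. As functions of $(Z_1,\dots,Z_M)$, both $\mu'(\varphi)$ and $\Psi(\mu')$ are Lipschitz with constant $C\sqrt{h/M}$. By Gaussian concentration, their martingale increments are conditionally sub-Gaussian with variance proxy $Ch/M$.

Stop these martingales when the anomaly law leaves $\cK$. Let a \emph{window} run from a grid time $s$ to the first grid time $s'\ge s+T$. By the exponential maximal inequality, the conditional probability that one such martingale oscillates by more than $\varepsilon$ in a window is at most $2e^{-\varepsilon^2M/C}$. Here $C$ depends on the test function and on $T$.

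Suppose that $m_2(\mu_s)\le2d\sigma^2$ and that $\epsilon_0$ is small. By Jensen's inequality and \eqref{halfm}, the predictable part of $\Psi$ increases by at most $Ch$ per step. While $m_2\ge\frac32d\sigma^2$, it decreases at a rate bounded away from zero. Hence there is a fixed $\varepsilon>0$ with the following property. If the martingale part of $\Psi$ oscillates by less than $\varepsilon$, then the path stays in $\cK$ throughout the window, half-steps included, and $m_2(\mu_{s'})\le2d\sigma^2$.

\smallskip\noindent
\emph{Step 3: compactness.}
Let $(\varphi_j)$ be a sequence in $C_c^\infty$ such that every function in $C_c^\infty$ is a $C^2$ limit of members of the sequence with supports in a common compact set. Call a path in $\cK$ over a window \emph{$n$-good} if $h\le1/n$ and, for all $j\le n$, the identity obtained by summing \eqref{half} without expectations and error terms holds for $\varphi_j$ up to $1/n$ at every half-step.

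We claim that, for some $n$, every $n$-good path with $\Theta(\mu_s)\le1$ satisfies $\Theta<\Theta^*$ throughout the window and $\Theta(\mu_{s'})<1$. Otherwise, take a counterexample for each $n$ and shift it to start at time zero. For each $j$, the functions $t\mapsto\mu_t(\varphi_j)$ along this sequence are asymptotically equi-Lipschitz. The set $\cK$ is compact and the $\varphi_j$ separate its points. So a subsequence converges uniformly in $W_1$ to a continuous path, and the forecast laws have the same limit.

By continuity of the coefficients on $\cK$, the limit solves \eqref{flow}. It satisfies $\Theta(\mu_0)\le1$, and either $\max_{t\le T}\Theta(\mu_t)\ge\Theta^*$ or $\Theta(\mu_T)\ge1$. This contradicts the definition of a trap.

\smallskip\noindent
\emph{Step 4: iteration.}
Fix $n$ as in Step 3. Take $\epsilon_0$ so small that the accumulated errors in \eqref{half} are below $1/(2n)$ for $\varphi_1,\dots,\varphi_n$. Consider a window that starts with $m_2\le2d\sigma^2$ and $\Theta\le1$. By Steps 2 and 3, outside an event of conditional probability at most $2(n+1)e^{-M/C}$, it does not contain $\tau$ and it ends with the same two conditions.

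These conditions hold at time zero with probability at least $1-2e^{-M/C}$. Indeed, both $\sqrt{m_2(\mu_0)}$ and the $W_1$ distance from $\mu_0$ to the initial Gaussian law are $C/\sqrt M$-Lipschitz functions of the underlying standard Gaussian variables. The mean of the first is at most $\sqrt d\,\sigma$, and the mean of the second tends to zero. Since $T\ge1$, at most $1+t$ windows meet $[0,t]$. A union bound gives \eqref{tau} for suitable $\nu$ and $M_0$.

\smallskip
For $h=0$, It\^o's formula and \eqref{gain} give the integrated forms of \eqref{half} and \eqref{halfm}. The martingales are continuous, with quadratic variation at most $Ct/M$, and Steps 2 to 4 apply unchanged. For $M=\infty$ the conditional expectation removes the martingales, so no exceptional events occur.
\end{proof}

\subsection{The mean and the error}

\begin{proof}[Proof of Lemma \ref{error}]
Let $h>0$. Mark forecast quantities with a superscript $f$, and put $\eta^f=X_{t+h}-\bar x^f$. Averaging Algorithm \ref{alg} over the members gives
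\begin{align*}
\bar x_{t+h}-\bar x_t={}&h(-a\bar x_t+\bar b)+\Delta\bar W+hK\big(g(X_{t+h})-\bar g^f\big)\\
&+K\big(\Delta V+(2\vartheta-1)\Delta\bar V\big)+K\int_t^{t+h}\big(g(X_s)-g(X_{t+h})\big)\dd s ,
\end{align*}
where bars denote ensemble averages. The signal satisfies
\[
X_{t+h}-X_t=h\big(-aX_t+b(X_t)\big)+\Delta W+O(h^{3/2}R_t).
\]
This remainder and the last term of the previous formula are $O(h^{3/2}R_t)$ in every conditional $L^q$ norm, because $f$ and $g$ are Lipschitz.

We have $|b|,|\bar b|\le\delta$. The averages $\Delta\bar W$ and $\Delta\bar V$ have covariance $(h/M)\Id$. The increments $\Delta V$ and $\Delta\bar V$ are independent of the signal and of the forecast, and $\Delta W$ is independent of the forecast. By \eqref{gain}, we may replace $K(g(X_{t+h})-\bar g^f)$ by $F_{\mu^f}(\eta^f)-\bar F_{\mu^f}$, and $KK^T$ by $\Gamma_{\mu^f}$.

It remains to pass from forecast quantities to quantities at time $t$. All conditional moments of $m_2(\mu^f)$ are bounded. Both $W_2(\mu^f,\mu_t)$ and $|\eta^f-\eta_t|$ are $O(\sqrt h\,R_t)$ in every conditional $L^q$ norm. The coefficients $F_\mu(y)$, $\bar F_\mu$ and $\Gamma_\mu$ are Lipschitz in $y$ and in $W_2$, with constants polynomial in the second moments. We may therefore replace $(\mu^f,\eta^f)$ by $(\mu_t,\eta_t)$. This gives the stated moments of the increments of $\bar x$ and of $\eta=X-\bar x$. The $L^4$ bounds follow from the same two formulas.

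For $h=0$, the statement follows directly from the average of \eqref{cont} and from \eqref{gain}.
\end{proof}

\end{document}
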